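\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bx}{\bm{x}}

\title{Density of resonances in multichannel disordered wires of arbitrary length and contact transparency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the mean density $\rho(\mathcal E,\Gamma)$ of scattering poles for a weakly disordered $N$-channel wire with broken time-reversal symmetry. Within the standard isotropic model, the result is exact in $N$, in the length, and in the $2N$ transparencies of the contacts at the two ends. After a Laplace transform in the length, the generating function of the density is a sum of $N$ terms. Each term factorizes into contributions of the left and the right contact, which are ratios of determinants built from one confluent Heun function. For one channel, one ideal lead and infinite length, we recover the formula of Fyodorov and Meibohm. For any $N$ and one or two ideal leads, we derive the log-normal law of ultranarrow resonances in long wires, including its prefactor, and show that the widths in short wires are governed by Ginibre matrices.
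\end{abstract}

\section{Introduction}
\subsection{Anderson localization in wires}
Interference confines waves in a disordered wire to a distance $\xi$, the localization length~\cite{And}. With $N$ propagating channels and mean free path $\ell$, this length is of order $N\ell$. The standard description at weak disorder is the isotropic model of Dorokhov, Mello, Pereyra and Kumar (DMPK), in which scattering treats all channels alike~\cite{Dor,MPK,Bee}. For $N=1$ it is the phase-averaged theory of a Schr\"odinger operator with white-noise potential. For $N\ge2$ it depends on the symmetry class, and throughout this paper time-reversal symmetry is broken.

\subsection{Wave scattering from a disordered wire}
We measure the length in units of $\xi=N\ell$, so that $t=L/\xi$, and the energy through $z=\xi(E-E_0)/v$. Here $v$ is the group velocity at the reference energy $E_0$. The $N$-component amplitudes $\psi_\pm$ of right- and left-moving waves obey the It\^o equations
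\begin{equation}\label{model}
\dd\psi_+=\left(iz+\tfrac N2\right)\psi_+\dd t+\dd W\,\psi_-,\qquad
\dd\psi_-=\left(-iz+\tfrac N2\right)\psi_-\dd t+\dd W^\dagger\psi_+ .
\end{equation}
The entries of the $N\times N$ matrix $W$ are independent complex Brownian motions with $|\dd W_{ij}|^2=\dd t$. The terms $N/2$ ensure flux conservation at real $z$. We take Eq.~\eqref{model} as the definition of the wire.

The two ends are attached to leads through contacts with reflection matrices $C_{\rm L}$ and $C_{\rm R}$. Each has the form $C=U\,{\rm diag}(\sqrt{g_1},\dots,\sqrt{g_N})\,V$, where $1-g_c\in[0,1]$ is the transparency of channel $c$. As usual in the isotropic model, the unitary factors are Haar distributed and independent. An ideal lead has $\bg=\bm0$ and a mirror has $\bg=\bm1$. A lead with fewer than $N$ channels has some $g_c=1$. Resonances are the energies $E_j=\mathcal E_j-i\Gamma_j$ at which there is a nonzero solution without incoming waves,
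\begin{equation}\label{bc}
\psi_+(0)=C_{\rm L}\psi_-(0),\qquad \psi_-(t)=C_{\rm R}\psi_+(t).
\end{equation}

\subsection{Mean density of resonances}
Our object is the disorder average
\begin{equation}
\rho(\mathcal E,\Gamma)=\Big\langle\sum_j\delta(\mathcal E-\mathcal E_j)\,\delta(\Gamma-\Gamma_j)\Big\rangle ,
\end{equation}
which we express through $b=\Gamma/\Gamma_0$, where $\Gamma_0=v/(4\xi)$.

For a single channel, localization produces a $1/\Gamma$ law~\cite{KS,Klo}, and a log-normal cutoff was anticipated in Ref.~\cite{GS}. Fyodorov and Meibohm~\cite{FM} found the complete density for a semi-infinite sample with one ideal lead,
\begin{equation}\label{FMformula}
\rho=\frac1{4\pi\Gamma_0^2}\left[\frac1b-e^bE_1(b)\right],
\end{equation}
and a WKB approximation for short samples. In their notation $v=2k$, $\xi=\ell_{\rm L}$ and $\Gamma_0=D/(8k)$. They left finite lengths and coupled channels open, and singled out short multichannel samples as difficult. Fyodorov~\cite{F1} has since treated one channel of finite length, with a mirror at one end and an arbitrary contact at the other. He obtained a spectral representation of the density, the ultranarrow front and its log-normal tail.

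Thick wires were studied with the nonlinear $\sigma$-model in Ref.~\cite{FST}, which solves the semi-infinite case. For finite $N$, the stationary reflection statistics are known at weak disorder~\cite{BPB,BC}, and recently also for matrix white noise of any strength~\cite{F2}. Reference~\cite{F2} announces a separate study of the finite-length absorbing DMPK equation, which we have not seen. We know of no earlier exact expression for $\rho$ at finite length and finite $N\ge2$.

Here we obtain one for all $N$, $L$, $\bg^{\rm L}$ and $\bg^{\rm R}$. Put $n=N-1$ and
\begin{equation}
d_m=2m(n-m)+n+bm .
\end{equation}
Let $\sJ$ be the symmetric tridiagonal matrix with indices $0\le m\le n$ and entries $\sJ_{mm}=d_m$, $\sJ_{m,m+1}=(m+1)(n-m)$. Denote its eigenvalues by $\sigma_0<\dots<\sigma_n$ and its normalized eigenvectors by $\bm e_k$, and set
\begin{equation}\label{weights}
w_k=b\Big[\sum_{m=0}^n(-1)^me_{k,m}\Big]^2,\qquad \sum_kw_k=bN .
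\end{equation}
Define the confluent Heun function $\varphi_\sigma(x)=\sum_{m\ge0}c_mx^m$ by
\begin{equation}\label{rec}
(m+1)^2c_{m+1}=(\sigma-d_m)c_m-(m-N)^2c_{m-1},\qquad c_0=1,\quad c_{-1}=0 .
\end{equation}
For $b>0$ and $\sigma\ge-b$ it extends to a smooth positive function on $[0,1]$. We write $\chi_\sigma=\varphi_\sigma/\varphi_\sigma(1)$ and assign to a contact the factors
\begin{equation}\label{Bdef}
B_k(s;\bg)=\frac{\det\left[\chi_{\sigma_i+s\delta_{ik}}(g_c)\right]_{i,c}}{\det\left[\chi_{\sigma_i}(g_c)\right]_{i,c}}\;\prod_{j\ne k}\frac{\sigma_k-\sigma_j}{\sigma_k+s-\sigma_j},
\end{equation}
taking a limit when some $g_c$ coincide. Our main result is
\begin{equation}\label{main}
\boxed{\ \rho=\frac{\partial_b^2F(b,t)}{4\pi\Gamma_0^2},\qquad
\int_0^\infty\! e^{-st}F(b,t)\,\dd t=\frac1{s^2}\sum_{k=0}^{N-1}w_k\,B_k(s;\bg^{\rm L})\,B_k(s;\bg^{\rm R}).\ }
\end{equation}
It holds for every $b>0$, and for every $s>0$ other than the finitely many differences $\sigma_j-\sigma_k$. The function $F$ is convex in $b$, and its second derivative is understood as a measure. For $N=1$ the right-hand side is $b\,\chi_s(g^{\rm L})\chi_s(g^{\rm R})/s^2$. For $N=2$ one has $\sigma_{0,1}=1+b/2\mp R$ and $w_{0,1}=b(1\pm1/R)$, with $R=(1+b^2/4)^{1/2}$. The long- and short-sample laws that follow from Eq.~\eqref{main} are Eqs.~\eqref{lognormal} and~\eqref{short}.

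We borrow three ideas. Counting poles through a mean logarithm at complex energy comes from Refs.~\cite{CAF,FST,FM}. Removing the eigenvalue repulsion with a Vandermonde determinant goes back to the solution of the lossless DMPK equation~\cite{BR,Fra}; see also Ref.~\cite{F2}. The average over a contact uses the harmonic analysis of Ref.~\cite{KK}. The factorization in Eq.~\eqref{main} comes from an intertwining operator of order $2N$, Eq.~\eqref{intertwine}. A first-order supersymmetric partner was used for one channel in Ref.~\cite{F1}.

\section{From the transfer matrix to the density of complex poles}\label{sec:poles}
The boundary value problem adjoint to Eq.~\eqref{bc} has the conditions $\psi_-(0)=C_{\rm L}^\dagger\psi_+(0)$ and $\psi_+(t)=C_{\rm R}^\dagger\psi_-(t)$. From now on, $\psi_\pm$ are the $N\times N$ matrix solutions with $\psi_+(0)=1$ and $\psi_-(0)=C_{\rm L}^\dagger$, and $\psi$ is the $2N\times N$ matrix they form. The complex conjugates of the resonances are then the zeros of the entire function
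\begin{equation}
\mathcal D(z)=\det\big[\psi_+(t)-C_{\rm R}^\dagger\psi_-(t)\big].
\end{equation}
A real shift $z\to z+\epsilon$ is undone by $\psi_\pm\to e^{\pm i\epsilon t}\psi_\pm$ and $\dd W\to e^{2i\epsilon t}\dd W$, and the leftover phase is absorbed by $C_{\rm R}$. Hence $\av{\ln|\mathcal D|^2}$ depends on $z$ only through $b=4\,{\rm Im}\,z$.

Wherever $\psi_+$ is invertible, put $X=\psi_-\psi_+^{-1}$. It\^o's formula gives
\begin{equation}\label{logdet}
\dd\ln|\det\psi_+|^2=\kappa\,\dd t+2\,{\rm Re}\,{\rm tr}(\dd W X),\qquad \kappa=N^2-\tfrac12bN .
\end{equation}
We subtract this drift and define
\begin{equation}
F(b,t)=\av{\ln|\mathcal D|^2}-\kappa t .
\end{equation}
For $b<0$ the flux $\psi_+^\dagger\psi_+-\psi_-^\dagger\psi_-$ increases with $t$, so $X$ is a strict contraction. Then $\ln|\det(1-C_{\rm R}^\dagger X)|$ averages to zero over the phase of $C_{\rm R}$, and $F=0$.

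The mean logarithm is subharmonic in $z$, so $F$ is finite and convex for all real $b$. Averaging the Poincar\'e--Lelong identity gives the first relation in Eq.~\eqref{main}, with no approximation. Dividing by the mean level density $NL/(\pi v)$, we find that the fraction of resonances with width at most $\Gamma$ is
\begin{equation}\label{fraction}
\cN(\Gamma)=\frac{\partial_bF(b,t)}{Nt}.
\end{equation}
It remains to compute $F$ for $b>0$.

\section{Invariant imbedding approach for $N$ channels}
\subsection{Reduction to a one-channel operator}
The eigenvalues $\bx=(x_1,\dots,x_N)$ of $XX^\dagger$ start at $\bg^{\rm L}$. Where they are finite, nonzero and distinct, they diffuse with the generator (Appendix~\ref{app:ito})
\begin{gather}\label{gen}
\cL=\sum_j\big[a(x_j)\partial_j^2+q(x_j)\partial_j\big]+\sum_{i\ne j}\frac{2a(x_j)}{x_j-x_i}\,\partial_j,\\
a(x)=x(1-x)^2,\qquad q(x)=(1-x)^2+2nx(1-x)+bx .\nonumber
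\end{gather}
This is the DMPK operator with absorption~\cite{BPB,BC}, written for the inverse reflection eigenvalues. For $N=1$ and $r=1/x$ it is the diffusion of Ref.~\cite{FM}.

Introduce the operator $\cA=a\,\partial^2+q\,\partial+n^2x+n$. It acts on monomials as
\begin{equation}\label{mono}
\cA x^m=m^2x^{m-1}+d_mx^m+(m-n)^2x^{m+1}.
\end{equation}
Thus Eq.~\eqref{rec} says that $\cA\varphi_\sigma=\sigma\varphi_\sigma$. Moreover, $\cA$ preserves the space $\mathcal P$ of polynomials of degree at most $n$. We equip $\mathcal P$ with the scalar product
\begin{equation}\label{sp}
(f,h)=\sum_{m=0}^n\big[m!\,(n-m)!\big]^2f_mh_m ,
\end{equation}
where $f_m$ is the coefficient of $x^m$. In the orthonormal basis $x^m/[m!(n-m)!]$ the matrix of $\cA$ is $\sJ$. The functions $p_k=\chi_{\sigma_k}$ are therefore orthogonal polynomial eigenfunctions, with $p_k(1)=1$.

For a function $f$, let $I_{\bx}f\in\mathcal P$ be the polynomial interpolating $f$ at the nodes $\bx$, with Hermite interpolation at coinciding nodes. Its coefficient along $p_k$ is
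\begin{equation}
\pi_k^{\bx}(f)=\frac{(p_k,I_{\bx}f)}{(p_k,p_k)} .
\end{equation}
By Cramer's rule, $\pi_k^{\bx}(f)$ is obtained from $\Delta=\det[p_i(x_j)]$ by replacing $p_k$ with $f$ and dividing by $\Delta$. In particular, the ratio of determinants in Eq.~\eqref{Bdef} is $\pi_k^{\bg}(\chi_{\sigma_k+s})$.

The determinant $\Delta$ is proportional to the Vandermonde determinant, and $\sum_j\cA_j\Delta=\Delta\sum_i\sigma_i$, where $\cA_j$ acts on $x_j$. It follows that $\cL=\Delta^{-1}(\sum_j\cA_j-\sum_i\sigma_i)\Delta$, and hence
\begin{equation}\label{key}
\cL\,\pi_k^{\bx}(f)=\pi_k^{\bx}\big((\cA-\sigma_k)f\big).
\end{equation}
Taking the trace of multiplication by $f$ in the Lagrange basis, we also have
\begin{equation}\label{trace}
\sum_k\pi_k^{\bx}(fp_k)=\sum_jf(x_j).
\end{equation}

\subsection{Average over the contact}
Assume for now that the $g^{\rm R}_c$ are distinct and lie in $(0,1)$. Let $O(\psi)$ be the average of $\ln|\mathcal D|^2$ over $C_{\rm R}$ alone. Put $Q(\mu)=\mu(\mu-1)\cdots(\mu-n)$ and
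\begin{equation}\label{K}
K(\zeta)=\int_{{\rm Re}\,\mu=N}\frac{\dd\mu}{2\pi i}\,\frac{\zeta^\mu}{Q(\mu)^2},\qquad
\int_1^\infty K(\zeta)\,\zeta^{-\mu-1}\dd\zeta=\frac1{Q(\mu)^2}\quad(\mu>n).
\end{equation}
The function $K$ is of class $C^{2n}$ and vanishes for $\zeta\le1$. Appendix~\ref{app:contact} shows that
\begin{equation}\label{O}
O(\psi)=\ln|\det\psi_+|^2+\sum_k\pi_k^{\bx}(h_k),\qquad h_k(x)=\big(p_k,\,I_{\bg^{\rm R}}K(x\,\cdot)\big).
\end{equation}
We need two properties of $h_k$. First, it vanishes for $x\le1/\max_c g^{\rm R}_c$, a range that includes a neighbourhood of $[0,1]$. Second, for $x>1/\min_cg_c^{\rm R}$ we may sum the residues at the double poles $\mu=0,\dots,n$. Since $Q'(m)^2=[m!(n-m)!]^2$, this gives
\begin{equation}\label{hlarge}
h_k(x)-p_k(x)\ln x\in\mathcal P\qquad\text{for large }x .
\end{equation}

\subsection{Mean of the logarithm}
Write $\tilde f(r)=r^nf(1/r)$. Call $f$ \emph{admissible} if both $f$ and $\tilde f$ are of class $C^{N+1}$ on $[0,\infty)$. For admissible $f$, the quantity $\pi_k^{\bx}(f)$ is a $C^2$ function of the column space of $\psi$, even where eigenvalues coincide or become infinite (Appendix~\ref{app:ito}).

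Fix $s$ as in Eq.~\eqref{main}. We construct below functions $u_k$ such that
\begin{equation}\label{ode}
(\sigma_k+s-\cA)u_k=h_k,\qquad u_k-s^{-1}p_k\ln(1+x)\ \text{is admissible}.
\end{equation}
Given these, consider
\begin{equation}
G(\psi)=\frac{\kappa}{s^2}+\frac1s\ln|\det\psi_+|^2+\sum_k\pi_k^{\bx}(u_k).
\end{equation}
We have $\ln\det(\psi^\dagger\psi)=\ln|\det\psi_+|^2+\sum_j\ln(1+x_j)$. By Eq.~\eqref{trace}, $G$ is therefore $s^{-1}\ln\det(\psi^\dagger\psi)$ plus a $C^2$ function on the compact Grassmannian of column spaces. The singularities at $\det\psi_+=0$ have cancelled, so It\^o's formula applies, with bounded continuous drift and noise coefficients.

Equations~\eqref{logdet}, \eqref{key}, \eqref{O} and~\eqref{ode} show that $sG$ minus the drift of $G$ equals $O$ for generic $\psi$. The identity extends to every $\psi$ of rank $N$, because one side is continuous and the other is plurisubharmonic. Dynkin's formula then gives $\int_0^\infty e^{-st}\av{O}\,\dd t=G(\psi(0))$. On $[0,1]$ we have $h_k=0$, and thus $u_k=u_k(1)\chi_{\sigma_k+s}$. Consequently
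\begin{equation}\label{halfway}
\int_0^\infty e^{-st}F\,\dd t=\sum_ku_k(1)\,\pi_k^{\bg^{\rm L}}(\chi_{\sigma_k+s}).
\end{equation}
The right contact now enters only through the $N$ numbers $u_k(1)$.

\subsubsection{An intertwining relation}
To find $u_k(1)$ we study the region $x\ge1$, or $0\le r\le1$. Define $\tilde\cA$ by $\tilde\cA\tilde f=\widetilde{\cA f}$. It has the same second-order coefficient $a$ as $\cA$, and its drift is $q$ with $b$ replaced by $-b$. This operator and its formal adjoint act as
\begin{align*}
\tilde\cA\,r^m&=m^2r^{m-1}+d_{n-m}r^m+(m-n)^2r^{m+1},\\
\tilde\cA^{\sf T}r^m&=m^2r^{m-1}+d_{m+N}r^m+(m+N+1)^2r^{m+1}.
\end{align*}
The operator $\mathsf D=\partial^Nr^N\partial^N$ maps $r^m$ to $Q(m)^2r^{m-N}$. Using $mQ(m-1)=(m-N)Q(m)$ and Eq.~\eqref{mono}, one checks on monomials that
\begin{equation}\label{intertwine}
\tilde\cA^{\sf T}\mathsf D=\mathsf D\cA .
\end{equation}
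Hence $\omega_\sigma=\mathsf D\chi_\sigma$, which is smooth on $[0,1]$, satisfies $\tilde\cA^{\sf T}\omega_\sigma=\sigma\omega_\sigma$. Let $f$ be of class $C^2$ on $[0,1]$, apart from a possible term $\ln r$ times a polynomial. Integration by parts yields
\begin{equation}\label{green}
\int_0^1\omega_\sigma\,(\sigma-\tilde\cA)f\,\dd r=b\,\omega_\sigma(1)f(1)+\omega_\sigma(0)\lim_{r\to0}rf'(r).
\end{equation}

We claim that
\begin{equation}\label{omega1}
\omega_\sigma(1)=b^{-2N}Z(\sigma)^2,\qquad Z(\sigma)=\prod_{j=0}^n(\sigma-\sigma_j).
\end{equation}
By Appendix~\ref{app:sing}, $\chi_\sigma^{(i)}(1)$ is a polynomial in $\sigma$ with leading term $(\sigma/b)^i$. So $\omega_\sigma(1)$ is a polynomial with leading term $(\sigma/b)^{2N}$. Taking $f=\tilde p_j$ in Eq.~\eqref{green} gives
\[
b\,\omega_\sigma(1)=(\sigma-\sigma_j)\int_0^1\omega_\sigma\tilde p_j\,\dd r .
\]
After $N$ integrations by parts, this integral is a fixed linear combination of the $\chi^{(i)}_\sigma(1)$ with $i\ge N$. It is thus a polynomial in $\sigma$ that vanishes at $\sigma_j$. Each $\sigma_j$ is therefore a double zero, which proves Eq.~\eqref{omega1}.

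\subsubsection{Factorization}
Put $\sigma=\sigma_k+s$, so that $Z(\sigma)\ne0$. We first construct $u_k$. Differentiating Eq.~\eqref{mono} in $m$ shows that $(\cA-\sigma_k)(p_k\ln x)\in\mathcal P$. In view of Eq.~\eqref{hlarge}, the equation for $u_k$ has a solution at large $x$ of the form $s^{-1}p_k\ln x$ plus an element of $\mathcal P$. We continue it down to $x>1$, where it is of class $C^{2N}$.

The homogeneous solution that is analytic at $r=0$ is unbounded at $r=1$. Otherwise Eqs.~\eqref{green} and~\eqref{omega1} would force it to vanish at $r=1$, and then identically (Appendix~\ref{app:sing}). Adding a suitable multiple of it makes $u_k$ bounded as $x\downarrow1$. We then set $u_k=u_k(1)\chi_\sigma$ on $[0,1]$. The two pieces have the same Taylor series at $x=1$, so Eq.~\eqref{ode} holds.

Now take $f=\tilde u_k$ in Eq.~\eqref{green}. With $p_{k,n}$ the coefficient of $x^n$ in $p_k$, we get
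\begin{equation}\label{uk1}
b\,\omega_\sigma(1)u_k(1)=\int_0^1\omega_\sigma\tilde h_k\,\dd r+\frac{\omega_\sigma(0)\,p_{k,n}}{s}.
\end{equation}
Let $\hat c_m$ be the Taylor coefficients of $\chi_\sigma$, so that $\omega_\sigma=\sum_{m\ge N}Q(m)^2\hat c_mr^{m-N}$. For $y<1$, termwise use of Eq.~\eqref{K} gives
\[
\int_0^1\omega_\sigma(r)\,r^nK(y/r)\,\dd r=\sum_{m\ge N}\hat c_my^m=\chi_\sigma(y)-I_{\bm0}\chi_\sigma(y).
\]
The integral in Eq.~\eqref{uk1} is therefore $(p_k,I_{\bg^{\rm R}}\chi_\sigma)-(p_k,I_{\bm0}\chi_\sigma)$.

Truncating the recurrence~\eqref{rec} gives $(\sigma-\cA)I_{\bm0}\chi_\sigma=N^2\hat c_Nx^n$. Pairing this with $p_k$, we find
\[
s\,(p_k,I_{\bm0}\chi_\sigma)=(N!)^2\hat c_Np_{k,n}=\omega_\sigma(0)\,p_{k,n}.
\]
This cancels the last term in Eq.~\eqref{uk1} and leaves $b\,\omega_\sigma(1)u_k(1)=(p_k,I_{\bg^{\rm R}}\chi_\sigma)$. Substitution into Eq.~\eqref{halfway} yields
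\begin{equation}\label{almost}
\int_0^\infty e^{-st}F\,\dd t=\sum_k\frac{b^{2N-1}(p_k,p_k)}{Z(\sigma_k+s)^2}\;\pi_k^{\bg^{\rm L}}(\chi_{\sigma_k+s})\,\pi_k^{\bg^{\rm R}}(\chi_{\sigma_k+s}).
\end{equation}
Appendix~\ref{app:weights} shows that $b^{2N-1}(p_k,p_k)=w_kZ'(\sigma_k)^2$. This turns Eq.~\eqref{almost} into Eq.~\eqref{main}.

Finally we remove the restriction on $\bg^{\rm R}$. By plurisubharmonicity, $O$ is upper semicontinuous in $\bg^{\rm R}$, and nondecreasing and convex in each $\ln g_c^{\rm R}$. Any point of $[0,1)^N$ can be approached from above by points with distinct coordinates. The rest of $[0,1]^N$ can then be approached from below by rescaling. The left-hand side of Eq.~\eqref{almost} passes to these limits by monotone convergence. The right-hand side does so because $\chi_\sigma$ is smooth on $[0,1]$. This completes the derivation of Eq.~\eqref{main}.

\subsection{Mirrors and ideal leads}
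Both $\pi_k^{\bm1}(\chi_\sigma)$ and $\pi_k^{\bm0}(\varphi_\sigma)$ are polynomials in $\sigma$ of degree at most $n$ that vanish at $\sigma_j$ for $j\ne k$. Their values at $\sigma_k$ are $1$ and $\varphi_{\sigma_k}(1)$, respectively. Hence
\begin{equation}\label{ideal}
B_k(s;\bm1)=1,\qquad B_k(s;\bm0)=\frac{\varphi_{\sigma_k}(1)}{\varphi_{\sigma_k+s}(1)}.
\end{equation}
Two mirrors thus give $F=bNt$ and no resonances off the real axis, as they must.

For $y<1$, the function $\sigma\mapsto\varphi_\sigma(y)$ is entire of order at most $1/2$. Its zeros are Sturm--Liouville eigenvalues, and lie below $-b$ by Appendix~\ref{app:sing}. By Hadamard's factorization, $\varphi_{\sigma_k}(y)/\varphi_{\sigma_k+s}(y)$ is the Laplace transform of a sum of independent exponential variables. This sum is the time that the diffusion $p_k^{-1}(\cA-\sigma_k)p_k$ needs to pass from $0$ to $y$~\cite{Kent}. Letting $y\uparrow1$, we obtain a positive random variable $T_k$ with a log-concave law, such that
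\begin{equation}
B_k(s;\bm0)=\av{e^{-sT_k}},\qquad s>-b .
\end{equation}

Consider a wire with $M=1$ or $2$ ideal leads, the other end being a mirror when $M=1$. Let $S_k$ be the sum of $M$ independent copies of $T_k$. Inverting Eq.~\eqref{main} gives
\begin{equation}\label{Fideal}
F(b,t)=\sum_kw_k\,\av{(t-S_k)_+}.
\end{equation}
This holds at every $t$, not just almost every $t$, because $F$ is nondecreasing in $t$. Indeed, with an ideal lead on the right, $F$ is the mean of the logarithm of the squared modulus of the conformal martingale $e^{-N(iz+N/2)t}\det\psi_+$.

\subsection{Resonance density in long samples}
First take $N=M=1$ and $t\to\infty$ at fixed $b$, so that $F-bt\to-b\av{T_0}$. Solving Eq.~\eqref{lambda} below to first order in $\sigma$ gives
\[
b\av{T_0}=\int_0^\infty\frac{1-e^{-b\lambda}}{\lambda(1+\lambda)}\,\dd\lambda=\ln b+\gamma_{\rm E}+e^bE_1(b).
\]
Two derivatives in $b$ reproduce Eq.~\eqref{FMformula}.

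Now fix any $N$ and $M\in\{1,2\}$, and put $\Theta=M\ln(\Gamma_0/\Gamma)$. Let $t\to\infty$ with $\Theta/t\to c>0$. If $c\le1$, then $\cN\to1-c$, which is the integrated $1/\Gamma$ law. If $c>1$, then
\begin{gather}\label{lognormal}
\cN(\Gamma)\sim\frac{(1+M\alpha)(1+2\alpha)\,A(\alpha)^M}{2\sqrt\pi\,\alpha^2(1+\alpha)^2\;t^{3/2}}\,\exp\left[-\frac{(\Theta-t)^2}{4t}\right],\\
\alpha=\frac{\Theta-t}{2t},\qquad A(\alpha)=\frac{(\alpha!)^2\,(N+\alpha)!}{N!\,(2\alpha)!\,(2\alpha+1)!}.\nonumber
\end{gather}
Here $\sim$ means that the ratio tends to one, and factorials of real numbers denote Gamma functions.

To derive this, we use two estimates for $b\to0$. Appendices~\ref{app:weights} and~\ref{app:comp} give $w_0\sim bN$ and
\begin{equation}\label{LT0}
\av{e^{-sS_0}}\sim e^{-\alpha\Theta}A(\alpha)^M,\qquad s=\alpha(\alpha+1),
\end{equation}
uniformly for $\alpha$ between $\sqrt b$ and any constant. Taking $\alpha$ of order $1/\Theta$ shows that $S_0/\Theta\to1$ in probability. As $\sum_{k\ge1}w_k=o(b)$, we get $F/(bNt)\to(1-c)_+$. The same holds at any fixed multiple of $b$, so convexity gives the claim for $c\le1$.

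For $c>1$, choose $\alpha$ as in Eq.~\eqref{lognormal} and tilt the law of $S_0$ by $e^{-sS_0}$. Expanding Eq.~\eqref{LT0} around this $s$ shows that, under the tilted law, $(S_0-t)/\sqrt t$ converges to a centred Gaussian of variance $2/(1+2\alpha)^2$. The tilted laws are log-concave, so their densities converge uniformly~\cite{CS}. Since $st-\alpha\Theta=-\alpha^2t$, we obtain
\[
\av{(t-S_0)_+}\sim e^{-\alpha^2t}A(\alpha)^M\,\frac{1+2\alpha}{\sqrt{4\pi t}}\int_0^\infty ye^{-sy}\,\dd y .
\]

The terms with $k\ge1$ are at most $s^{-1}e^{st}w_kB_k(s;\bm0)^M$. By Eqs.~\eqref{smallb} and~\eqref{phi1}, this is $O(b^{1+M\alpha'}e^{st})$, where $\alpha'(\alpha'+1)=\sigma_k+s$. Because $\sigma_k\to k(k+1)\ge2$, they are exponentially smaller than the term $k=0$. Finally, $F(\theta b,t)/F(b,t)\sim\theta^{1+M\alpha}$ for fixed $\theta>0$, so convexity gives $\partial_bF\sim(1+M\alpha)F/b$. This proves Eq.~\eqref{lognormal}.

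The channel number enters only through the prefactor, once lengths are measured in units of $\xi$. For $N=M=1$ the coefficient $A'(0)=\gamma_{\rm E}-1$ matches the displacement of the front found in Ref.~\cite{F1}.

\subsection{Resonance density in the short-sample limit}
For $b\to\infty$ we have $\sigma_k=bk+O(1)$ and $w_k=b+O(1)$. Equations~\eqref{ideal} and~\eqref{phi2} then give
\[
\av{(be^{-bT_k})^\theta}\to\frac{(k+\theta)!}{k!},\qquad\theta>-1 .
\]
Thus $bT_k-\ln b$ converges to minus the logarithm of a Gamma variable of shape $k+1$, in law and with uniformly bounded exponential moments.

Let $\Pi_j$ be the product of $M$ independent Gamma variables of shape $j$ and unit scale. Rewrite Eq.~\eqref{Fideal} as $F=bNt-\sum_kw_k\av{\min(S_k,t)}$. It follows that, uniformly in $t$,
\begin{equation}\label{Fshort}
F(b,t)=\sum_{j=1}^N\Big\langle\Big(\ln\frac{\Pi_j}{b^Me^{-bt}}\Big)_+\Big\rangle+o(1),\qquad b\to\infty .
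\end{equation}
Now let $t\to0$ and $b\to\infty$ with $b^Me^{-bt}\to\zeta\in(0,\infty)$. Replacing $b$ by $b+y/t$ multiplies $\zeta$ by $e^{-y}$. Convexity in $y$ allows us to differentiate the limit, so that
\begin{equation}\label{short}
\cN(\Gamma)\to\frac1N\sum_{j=1}^N{\rm Prob}(\Pi_j>\zeta).
\end{equation}
The right-hand side is the mean fraction of eigenvalues with squared modulus above $\zeta$ for a product of $M$ complex $N\times N$ Ginibre matrices~\cite{Kos,AS}. For one lead it equals $e^{-\zeta}\sum_{m=0}^n(1-m/N)\zeta^m/m!$.

For $N=M=1$, Eq.~\eqref{Fshort} reads $F=E_1(be^{-bt})+o(1)$. This confirms the WKB expression for the mean logarithm in Ref.~\cite{FM}, whose remaining term $-E_1(b)$ is exponentially small.

\section{Conclusions}
Equation~\eqref{main} gives the mean resonance density of an isotropic wire with broken time-reversal symmetry for every channel number, length and pair of contacts. It contains the semi-infinite and short-sample formulas of Ref.~\cite{FM} as limits and covers the setting of Ref.~\cite{F1}. It also answers, in this symmetry class, the questions raised in Ref.~\cite{FM} about ultranarrow resonances and about short multichannel samples.

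The result has limits. It is exact for the weak-disorder model~\eqref{model}, not for a Schr\"odinger operator at finite disorder. The asymptotic laws~\eqref{lognormal} and~\eqref{short} have been proved for the integrated density, with ideal leads and fixed $N$. Wires with time-reversal symmetry and $N\ge2$ remain open, because the Vandermonde determinant no longer removes the repulsion there.

\appendix
\section{Behaviour at the singular point}\label{app:sing}
For $b>0$, the point $x=1$ is an irregular singularity of rank one of $\cA f=\sigma f$. On either side there is a basis of two solutions with termwise differentiable asymptotic expansions~\cite[Ch.~7]{Olv}. One is a power series in $1-x$ with constant term $1$. The other is $e^{-b/(1-x)}$ times a power of $|1-x|$ times a power series.

Hence all solutions are smooth as $x\uparrow1$, and they vanish to infinite order if $f(1)=0$. As $x\downarrow1$, the bounded solutions form a one-dimensional space, are smooth, and are determined by $f(1)$. Differentiating the equation $i$ times at $x=1$ gives
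\[
bf^{(i+1)}(1)=\sigma f^{(i)}(1)+\sum_{l\le i}\beta_{il}f^{(l)}(1),
\]
with $\beta_{il}$ independent of $\sigma$. So $f(1)$ fixes the Taylor series, and $f^{(i)}(1)/f(1)$ is a polynomial in $\sigma$ with leading term $(\sigma/b)^i$.

Put $\lambda=x/(1-x)$ and $\varphi_\sigma=(1-x)^n\Psi(\lambda)$. Then
\begin{equation}\label{lambda}
[\lambda(1+\lambda)\Psi']'+b\lambda(1+\lambda)\Psi'-bn\lambda\Psi=\sigma\Psi .
\end{equation}
The function $\Xi=e^{b\lambda}\Psi$ satisfies
\[
[\lambda(1+\lambda)e^{-b\lambda}\Xi']'=[\sigma+b+b(N+1)\lambda]\,e^{-b\lambda}\Xi .
\]
For $\sigma\ge-b$ it is therefore increasing, and $\Xi'\ge{\rm const}\cdot e^{b\lambda}/\lambda^2$ at large $\lambda$. Thus $\varphi_\sigma$ is positive on $[0,1)$ and does not vanish to infinite order at $x=1$. It follows that $\varphi_\sigma(1)>0$.

\section{It\^o calculus for the eigenvalues}\label{app:ito}
Equation~\eqref{model} gives $\dd X=-(2iz+N)X\dd t+\dd W^\dagger-X\,\dd W X$. By unitary invariance we may take $X={\rm diag}\sqrt{x_j}$. The noise in $(XX^\dagger)_{ij}$ is then $\sqrt{x_i}(1-x_j)\dd W_{ij}+\sqrt{x_j}(1-x_i)\dd\overline{W}_{ji}$. The drift of $(XX^\dagger)_{ii}$ is $(b-2N)x_i+\sum_j(1+x_ix_j)$. By second-order perturbation theory, the $x_i$ have uncorrelated noises of variance $2a(x_i)\dd t$ and drifts
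\[
bx_i+(1-x_i)^2+\sum_{j\ne i}\left[1-2x_i+x_ix_j+\frac{x_i(1-x_j)^2+x_j(1-x_i)^2}{x_i-x_j}\right].
\]
The bracket equals $2x_i(1-x_i)+2a(x_i)/(x_i-x_j)$, which gives Eq.~\eqref{gen}.

For regularity, set $y=x/(1+x)$ and $f=(1+x)^nf_*(y)$. If $f$ is admissible, then $f_*\in C^{n+2}[0,1]$, and $I_{\bx}f=(1+x)^nI_{\bm y}f_*$. The $y_j$ are the eigenvalues of $Y=\psi_-(\psi^\dagger\psi)^{-1}\psi_-^\dagger$, which is smooth on the Grassmannian.

The coefficients of $I_{\bm y}f_*$ are combinations of the divided differences $(y^if_*)[y_1,\dots,y_N]$, with weights that are polynomial in $Y$. By the Hermite--Genocchi formula, such a divided difference is the average of $(y^if_*)^{(n)}(\bm e^\dagger Y\bm e)/n!$ over complex unit vectors $\bm e$. It is therefore of class $C^2$ in $Y$.

\section{Average over the contact matrix}\label{app:contact}
Conjugating by a Haar unitary matrix, we may take both factors of $C_{\rm R}^\dagger X$ to be independent and bi-unitarily invariant. Jensen's formula in the overall phase gives $\av{\ln|\det(1-C_{\rm R}^\dagger X)|^2}=\av{\sum_i(\ln|\zeta_i|^2)_+}$, where the $\zeta_i$ are the eigenvalues of the product. We use two known facts; see Ref.~\cite{KK}.

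First, consider a bi-invariant matrix with a density. Let $\mathcal H(\bm\zeta)$ be the integral of this density over upper triangular matrices with diagonal $\bm\zeta$. It is a symmetric function of the $|\zeta_i|$. The eigenvalue density is proportional to $\mathcal H\prod_{i<j}|\zeta_i-\zeta_j|^2$. The density of the diagonal of the triangular factor $T$ in the QR decomposition is proportional to $\mathcal H\prod_i|\zeta_i|^{2(N-i)}$. Averaging the former over phases gives the symmetrization of the latter. So the unordered sets $\{|\zeta_i|^2\}$ and $\{|T_{ii}|^2\}$ have the same law. By approximation this holds for all bi-invariant laws. For independent bi-invariant factors, the diagonals of $T$ multiply independently.

Second, for fixed squared singular values $\bx$, the Gelfand--Naimark integral gives
\[
\av{|T_{N-m,N-m}|^{2\theta}}=\big(I_{\bx}x^{m+\theta}\big)_m\prod_{j\ne m}\frac{m-j}{m+\theta-j}=\big(I_{\bx}x^{m+\theta}\big)_m\frac{\theta\,Q'(m)}{Q(m+\theta)} ,
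\]
where $0\le j,m\le n$.

Insert $(\ln y)_+=\int y^\theta\theta^{-2}\dd\theta/(2\pi i)$, taken along ${\rm Re}\,\theta=N-m$, and put $\mu=m+\theta$. Summing over $m$ produces the scalar product~\eqref{sp}:
\[
\av{\ln|\det(1-C_{\rm R}^\dagger X)|^2}=\int_{{\rm Re}\,\mu=N}\frac{\dd\mu}{2\pi i}\,\frac{\big(I_{\bx}x^\mu,\,I_{\bg^{\rm R}}x^\mu\big)}{Q(\mu)^2}.
\]
Expanding the scalar product in the basis $p_k$ gives Eq.~\eqref{O}.

\section{The weights}\label{app:weights}
The quadratic form of $\sJ$ is $\sum_{m\ge1}m(N-m)(f_m+f_{m-1})^2+b\sum_mmf_m^2$, so $\sigma_k\ge0$. Let $\bm y$ and $\bm l$ be the vectors with components $y_m=(-1)^m$ and $l_m=1/[m!(n-m)!]$. The normalization $p_k(1)=1$ gives $(p_k,p_k)=(\bm l\cdot\bm e_k)^{-2}$.

The matrix $\sJ$ maps the vector $(-1)^mm^j$ to $(-1)^m[bm^{j+1}+j(j+1)m^j+\dots]$, where the dots have lower degree in $m$. Pairing with $\bm l$ takes an $n$th finite difference. Hence $\bm l\cdot\sJ^j\bm y=(-b)^n\delta_{jn}$ for $0\le j\le n$. Solving this Vandermonde system gives
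\[
(\bm l\cdot\bm e_k)(\bm y\cdot\bm e_k)=\frac{(-b)^n}{Z'(\sigma_k)} .
\]
Squaring yields $b^{2N-1}(p_k,p_k)=w_kZ'(\sigma_k)^2$.

At $b=0$ the same triangular action shows that $\sigma_k=k(k+1)$ and $\bm e_0=\bm y/\sqrt N$. Also $e_{k,0}\ne0$, since $\sJ$ is an irreducible tridiagonal matrix. Using $\varphi_{\sigma_k}(1)=n!\,(\bm l\cdot\bm e_k)/e_{k,0}$, we find as $b\to0$
\begin{equation}\label{smallb}
\begin{gathered}
\sigma_0=O(b),\qquad w_0\sim bN,\qquad\varphi_{\sigma_0}(1)\sim\frac{b^n}{N!},\\
w_k\,\varphi_{\sigma_k}(1)^M=O(b^{1+Mn})\quad(M=1,2).
\end{gathered}
\end{equation}

\section{Comparison estimates}\label{app:comp}
Let $\sigma\ge-b$, and let $\Phi$ be smooth on $[0,1)$ with $\Phi(0)=1$. Choose $\varpi>0$ with $\varpi'/\varpi=q/a$, so that $\varpi$ vanishes linearly at $0$. Then
\[
[\varpi(\Phi'\varphi_\sigma-\Phi\varphi_\sigma')]'=(\varpi/a)\,\varphi_\sigma\,(\cA-\sigma)\Phi .
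\]
If $(\cA-\sigma)\Phi$ has a fixed sign, $\Phi-\varphi_\sigma$ therefore has the same sign. In particular, a family of positive trial functions with $|(\cA-\sigma)\Phi_\sigma|\le\delta\Phi_\sigma$ satisfies $\Phi_{\sigma-\delta}\le\varphi_\sigma\le\Phi_{\sigma+\delta}$.

For small $b$, write $\sigma=\alpha(\alpha+1)$ with $\alpha\ge0$ bounded, and take
\[
\Phi_\sigma=(1-x)^nP_\alpha(1+2\lambda)\,H(b\lambda),\qquad H(y)={}_1F_1(\alpha-n;2\alpha+2;-y)>0 ,
\]
where $P_\alpha$ is the Legendre function. We have $\lambda(1+\lambda)\partial_\lambda\ln P_\alpha=\alpha\lambda+\nu$, with $\nu=\frac\alpha2(1-P_{\alpha-1}/P_\alpha)\in[0,\alpha/2]$. Substituting into Eq.~\eqref{lambda} and using Kummer's equation gives
\[
\frac{(\cA-\sigma)\Phi_\sigma}{\Phi_\sigma}=b\left[(2\nu-2\alpha-1)\frac{H'}{H}+\nu+n-\alpha\right]=O(b),
\]
uniformly in $\lambda$. The large-argument forms of $P_\alpha$ and $H$ give $\Phi_\sigma(1)=b^{n-\alpha}/[N!A(\alpha)]$. Hence, uniformly for bounded $\alpha\ge\sqrt b$,
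\begin{equation}\label{phi1}
\varphi_{\alpha(\alpha+1)}(1)=\frac{b^{n-\alpha}}{N!\,A(\alpha)}\big[1+O(b|\ln b|)\big],\qquad b\to0 .
\end{equation}
Together with Eqs.~\eqref{ideal} and~\eqref{smallb}, this proves Eq.~\eqref{LT0}.

For large $b$, write $\sigma=b\theta$ with $\theta>-1$, and take $\Phi_\sigma={}_1F_1(-\theta;1;-bx)>0$. This function solves $x\Phi''+(1+bx)\Phi'=\sigma\Phi$. The remaining part of $\cA$ is a combination of $x^2\partial^2$, $x\partial$ and $1$ with bounded coefficients that do not depend on $b$. The ratios $x\Phi'/\Phi$ and $x^2\Phi''/\Phi$ are bounded, so $\delta=O(1)$. Hence, locally uniformly in $\theta$,
\begin{equation}\label{phi2}
\varphi_{b\theta}(1)=\frac{b^\theta}{\theta!}\Big[1+O\Big(\frac{\ln b}{b}\Big)\Big],\qquad b\to\infty .
\end{equation}

\end{document}
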